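# The sample complexity of trajectory inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trajectory inference asks for the law on paths of a gradient diffusion, given only independent samples from its time marginals. We determine the minimax rate. With $m$ snapshots of $N$ samples on the $d$-dimensional torus and a potential of parabolic Hölder smoothness $s$, the squared Hellinger risk on path space has order
$$(mN)^{-\frac{2(s-1)}{2s+d+2}}+m^{-(s-1)}$$
for all $m,N\ge1$. We also prove finite-sample rates in path-space relative entropy for the minimum-entropy estimator of Lavenant, Zhang, Kim and Schiebinger. It is minimax optimal for $s\le3/2$, and for $s\le2$ once two endpoint terms are added. For snapshots with Gaussian noise, we show that the estimator of Yao, Nitanda, Chen and Yang attains the minimax rates for both the smoothed density flow and the path law. The first of these rates disproves their conjectured optimal rate.

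## 1. Problem and results

### 1.1 Setting

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$ and $\Omega=C([0,1];\mathbb T)$, with canonical process $X$. Let $W$ be the law of Brownian motion started uniformly. For a law $R$ on $\Omega$, write $R_t$ for its marginal at time $t$. Write $H(\cdot|\cdot)$ for relative entropy, and
$$d_H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2\le\min\{H(P|Q),H(Q|P)\}.$$
Let $K_h$ be the periodized Gaussian density with covariance $h^2I$.

The unknown $P$ is the law of
$$dX_t=\nabla\Psi(t,X_t)\,dt+dB_t,\tag{1}$$
and $\rho_t$ is the density of $P_t$. At each time $t_j=j/m$, $0\le j<m$, we observe $Y_{j1},\dots,Y_{jN}\sim\rho_{t_j}$. All $n=mN$ observations are independent. Let $\hat\mu_j$ be the empirical measure of snapshot $j$. We write $\mathbb E$ for expectation over the data and $E_R$ for expectation over paths.

We use parabolic Hölder norms. Give $\partial=\partial_t^i\partial_x^\gamma$ the order $r=2i+|\gamma|$. Then $\|f\|_s\le L$ means that for every $\partial$ of order $r<s$:

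- $|\partial f|\le L$;
- $\partial f$ is $(s-r)$-Hölder in $x$ with constant $L$, if $s-r\le1$;
- $\partial f$ is $(s-r)/2$-Hölder in $t$ with constant $L$, if $s-r\le2$.

For $s>1$, let $\mathcal P_s(L)$ be the set of laws (1) with $\|\Psi\|_s\le L$ and $\|\log\rho_0\|_s\le L$. The case $s=2$ covers all $C^2$ potentials. Throughout, $\beta=s-1$. Constants $c,C>0$ depend only on $d,s,L$, and on $\sigma,\gamma$ in Theorem 3.

### 1.2 Previous results

Lavenant, Zhang, Kim and Schiebinger [1] introduced the global Waddington-OT (gWOT) estimator
$$\hat R=\arg\min_R F(R),\qquad F(R)=\lambda H(R|W)+\frac1m\sum_jH(\mu_j|R_{t_j}),\qquad \mu_j=K_h*\hat\mu_j.\tag{2}$$
They proved that $\hat R\to P$ weakly as $m\to\infty$ and then $\lambda,h\to0$. They left open the rate of convergence and the best division of a budget of $n$ samples among time points. They suggested that $N=1$ may be optimal.

Chizat, Zhang, Heitz and Schiebinger [2] introduced the variant
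$$\tilde R=\arg\min_R\Big\{\lambda H(R|W)-\frac1n\sum_{j,i}\log (K_\sigma*R_{t_j})(Y_{ji})\Big\}.\tag{3}$$
Yao, Nitanda, Chen and Yang [3] studied it, as the E-NPMLE, for noisy data $Y_{ji}\sim K_\sigma*P_{t_j}$. Their loss concerns smoothed marginals:
$$\mathcal L(R,P)=\int_0^1d_H^2(K_\sigma*R_t,K_\sigma*P_t)\,dt.$$
They proved $\mathcal L(\tilde R,P)\lesssim\max\{m^{-1},N^{-2/3}m^{-1/3}\}(\log m)^{d+1}$ with high probability. This is at best $n^{-1/2}$ up to logarithms, which they conjectured to be optimal.

Yao, Kim and Schiebinger proved an $O(1/m)$ entropy bound for the Schrödinger bridge through $m$ *exact* marginals [4], and a deterministic stability bound [5]. There are finite-sample bounds for basis-expansion estimators of potentials and drifts [6–8]. The paper [8] also gives a conditional lower bound in a linearized experiment with time-independent drift.

To my knowledge, neither the minimax rate for the path law nor a path-space statistical rate for (2) or (3) was known.

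### 1.3 New results

**Theorem 1 (minimax rate).** Let $1<s\le2$, or let $s>2$ be a non-integer, with $s<6$ if $d=1$. For all $m,N\ge1$,
$$\inf_{\hat P}\sup_{P\in\mathcal P_s(L)}\mathbb E\,d_H^2(\hat P,P)\ \asymp\ n^{-\frac{2(s-1)}{2s+d+2}}+m^{-(s-1)}.$$
The lower bound holds for every $s>1$ and every $d$.

This settles the design question up to constants. **For a fixed budget $n$, an equally spaced design is rate-optimal exactly when $m\gtrsim n^{2/(2s+d+2)}$.** So $N=1$ is rate-optimal, as suggested in [1], but far fewer time points suffice.

To define the endpoint correction, let $I_0$ and $I_1$ be the first and last $M=\lceil mh^2\rceil$ time indices. For $e=0,1$, put $\mu^e=M^{-1}\sum_{j\in I_e}\mu_j$ and $R^e=M^{-1}\sum_{j\in I_e}R_{t_j}$. Set
$$\hat R^+=\arg\min_R\{F(R)+H(\mu^0|R^0)+H(\mu^1|R^1)\}.\tag{4}$$
The objectives (2)–(4) are strictly convex, lower semicontinuous and finite at $W$, and have compact sublevel sets. Each therefore has a unique minimizer.

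**Theorem 2 (minimum-entropy estimators).** Let $1<s\le2$ and
$$h=\max\{n^{-1/(2\beta+d+2a)},\,m^{-1/2}\},\qquad\lambda=h^a.$$
The following hold for all $m,N\ge1$ and $P\in\mathcal P_s(L)$.

(a) With $a=\max\{2,4\beta\}$, $\ \mathbb E\,H(\hat R|P)\le Ch^{2\beta}$.

(b) With $a=2$, $\ \mathbb E\,H(\hat R^+|P)\le Ch^{2\beta}$.

When $a=2$, this is the rate of Theorem 1. For $s=2$, unmodified gWOT achieves $n^{-2/(d+10)}+m^{-1}$, and (4) achieves the optimal $n^{-2/(d+6)}+m^{-1}$. By Pinsker's inequality, these bounds control the probabilities of all path events simultaneously.

**Theorem 3 (noisy snapshots).** Fix $\sigma>0$, and let $Y_{ji}\sim K_\sigma*P_{t_j}$ independently.

(a) For all $m,N\ge1$,
$$\inf_{\hat P}\sup_{P:\,H(P|W)\le L}\mathbb E\,\mathcal L(\hat P,P)\asymp n^{-2/3}+m^{-2}.$$
The estimator (3) with $\lambda=n^{-2/3}$ attains this rate.

(b) Let $s>1$, $n\ge2$, and $m\ge n^\gamma$ for a fixed $\gamma>0$. Then
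$$\inf_{\hat P}\sup_{P\in\mathcal P_s(L)}\mathbb E\,H(\hat P|P)\asymp(\log n)^{-(s-1)}.$$
The estimator (3) with $\lambda=n^{-1/2}$ attains this rate without knowing $s$ or $L$.

Part (a) improves the integrated rate of [3] and disproves the conjecture there.

## 2. Standard tools

**Girsanov's theorem.** For $P\in\mathcal P_s(L)$,
$$\ell:=\log\frac{dP}{dW}=\log\rho_0(X_0)+\int_0^1\nabla\Psi\cdot dX-\frac12\int_0^1|\nabla\Psi|^2dt.$$
Since $E_We^{|\ell|}<\infty$, every $R$ with $H(R|W)<\infty$ satisfies
$$H(R|P)=H(R|W)-H(P|W)+E_P\ell-E_R\ell.\tag{5}$$
For diffusions $Q,Q'$ with bounded drifts $b,b'$,
$$H(Q|Q')=H(Q_0|Q_0')+\tfrac12E_Q\int_0^1|b-b'|^2dt.\tag{6}$$

**Density bounds.** The transition density of Brownian motion with bounded drift has two-sided Gaussian bounds, with constants depending only on $d$ and the drift bound [9]. Hence, if the initial density lies between two positive constants, so do all marginal densities on $[0,1]$. In particular $c\le\rho_t\le C$ on $\mathcal P_s(L)$.

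**Entropy inequality.** We use $E_RD\le H(R|P)+\log E_Pe^D$. Call $D$ *$v$-sub-Gaussian* if $\log E_Pe^{\theta(D-E_PD)}\le\theta^2v^2/2$ for all real $\theta$. Taking $\theta=\pm4$ gives
$$|E_RD-E_PD|\le\tfrac14H(R|P)+2v^2.\tag{7}$$
Sub-Gaussian parameters are subadditive, without any independence. The following are $Cv$-sub-Gaussian:

- a variable bounded in absolute value by $v(1+|\xi|)$, with $\xi$ standard Gaussian in $\mathbb R^d$;
- a Brownian stochastic integral on $[0,1]$ with integrand bounded by $v$;
- a sum of $m$ martingale differences, each bounded by $v/\sqrt m$.

**Jackson's inequality.** Let $J_h$ be a smooth Fourier cutoff to frequencies $|k|\le1/h$. It is bounded on $L^\infty$ uniformly in $h$, and $\|g-J_hg\|_\infty\le Ch^\beta\|g\|_{C^\beta}$.

## 3. Proof of Theorem 2

By Itô's formula, $\ell$ is nearly a sum of functions of the path at single observation times. The exact continuous-time version of this fact underlies identifiability in [1]. Here it plays the role of a source condition in the sense of Burger and Osher [10].

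We use it to choose tangent planes to the data-fit term, which makes the sampling noise a linear functional of the path law. The PAC-Bayes argument [11] then bounds that functional, with no covering numbers.

### 3.1 The log-likelihood is nearly additive

**Lemma 4.** Let $1<s\le2$, $m^{-1/2}\le h\le1$ and $h^2\le\eta\le h^{2\beta}$. Let $I_0,I_1$ be the first and last $M=\lceil m\eta\rceil$ indices. Then $\ell=S+D$, where $D$ is $Ch^\beta$-sub-Gaussian and
$$S=\frac1m\sum_jU_j(X_{t_j})+\sum_{e=0,1}\frac1M\sum_{j\in I_e}\varphi_e(X_{t_j}),\qquad |U_j|\le Ch^{\beta-1},\quad|\varphi_e|\le C.$$

*Proof.* Extend $\Psi$ constantly in time outside $[0,1]$. Mollify it at scale $h^2$ in time and $h$ in space. The result $\Phi$ satisfies
$$|\Phi|+|\nabla\Phi|\le C,\qquad|\nabla\Phi-\nabla\Psi|\le Ch^\beta,\qquad|\partial_t\Phi|+|\Delta\Phi|\le Ch^{\beta-1}.$$
Itô's formula gives
$$\ell=\varphi_0(X_0)+\varphi_1(X_1)+\int_0^1V(t,X_t)\,dt+\int_0^1\nabla(\Psi-\Phi)\cdot dX,$$
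where
$$\varphi_0=\log\rho_0-\Phi(0,\cdot),\qquad\varphi_1=\Phi(1,\cdot),\qquad V=-\partial_t\Phi-\tfrac12\Delta\Phi-\tfrac12|\nabla\Psi|^2.$$
Under $P$ we have $dX=\nabla\Psi\,dt+dB$, so the last integral is $Ch^\beta$-sub-Gaussian.

With $t_m=1$, put
$$U_j(x)=m\,E_P\Big[\int_{t_j}^{t_{j+1}}V(t,X_t)\,dt\ \Big|\ X_{t_j}=x\Big].$$
Then $|U_j|\le\|V\|_\infty\le Ch^{\beta-1}$. By the Markov property, $\int_0^1V\,dt-m^{-1}\sum_jU_j(X_{t_j})$ is a sum of $m$ martingale differences bounded by $Ch^{\beta-1}/m$. Its sub-Gaussian parameter is at most $Ch^{\beta-1}m^{-1/2}\le Ch^\beta$.

Finally, $\varphi_e$ is bounded and Lipschitz, and $|t_j-e|\le2\eta$ for $j\in I_e$. Thus
$$|\varphi_e(X_e)-\varphi_e(X_{t_j})|\le C(\eta+|B_e-B_{t_j}|).$$
These differences, and hence their averages, have parameter at most $C\sqrt\eta\le Ch^\beta$. ∎

Apply the lemma with $\eta=h^{2\beta}$ in case (a) and $\eta=h^2$ in case (b). Define
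$$\tilde U_j=U_j+\frac mM\sum_e\mathbf 1_{\{j\in I_e\}}\varphi_e\ \text{ in case (a)},\qquad\tilde U_j=U_j\ \text{ in case (b)}.$$
We always have $\lambda\le h^2$, and in case (a) also $\lambda\le\eta^2$. Therefore
$$\lambda\max_j\|\tilde U_j\|_\infty\le Ch^{2\beta},\qquad\frac\lambda m\sum_j\|\tilde U_j\|_\infty^2\le Ch^{2\beta}.\tag{8}$$

We may assume $\lambda\|\tilde U_j\|_\infty\le1/4$ for all $j$. For $h$ below a constant $h_0$, this follows from (8). For $h\ge h_0$, the lemma also holds with $U_j=\varphi_e=0$ and $D=\ell$, after enlarging $C$.

### 3.2 A competitor that matches the smoothed data

For $z\in\mathbb R^d$, let $P^z$ be the law of the translated path $X+z$. Let $\bar P$ be the average of $P^z$ over $z\sim\mathcal N(0,h^2I)$. Its marginals at the observation times are
$$p_j=K_h*\rho_{t_j}=\mathbb E\mu_j\ge c.$$
Since $W$ is translation invariant, $H(P^z|W)=H(P|W)$. By convexity, $H(\bar P|W)\le H(P|W)$.

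The law $P^z$ has drift $\nabla\Psi(t,x-z)$, and $H(P_0^z|P_0)\le\chi^2(P_0^z,P_0)\le C\min\{1,|z|^2\}$. So (5) and (6) give
$$E_P\ell-E_{P^z}\ell=H(P^z|P)\le C|z|^{2\beta}.$$
By (7), $E_PS-E_{P^z}S\le C(|z|^{2\beta}+h^{2\beta})$. Averaging over $z$ gives $E_PS-E_{\bar P}S\le Ch^{2\beta}$.

Insert these bounds in (5) and apply (7) to $R$. Whenever $H(R|W)<\infty$,
$$\tfrac34H(R|P)\le H(R|W)-H(\bar P|W)+E_{\bar P}S-E_RS+Ch^{2\beta}.\tag{9}$$

Now let $R$ be the estimator, with marginal densities $r_j$. Its objective value is at most that of $\bar P$. So (9) gives
$$\tfrac34H(R|P)\le\frac1{\lambda m}\sum_jT_j+\frac1\lambda\sum_eT'_e+Ch^{2\beta},\tag{10}$$
where
$$T_j=\int\mu_j\log\frac{r_j}{p_j}+\lambda\int\tilde U_j(p_j-r_j).$$
In case (a), $T_e'=0$. In case (b), with $p^e,r^e$ the averages of $p_j,r_j$ over $I_e$,
$$T'_e=H(\mu^e|p^e)-H(\mu^e|r^e)+\lambda\int\varphi_e(p^e-r^e).$$

### 3.3 The sampling noise

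Define the deterministic functions
$$g_j=1+\lambda\Big(\tilde U_j-\int\tilde U_jp_j\Big)\in[\tfrac12,\tfrac32].$$
Then $\int g_jp_j=1$ and $\lambda\int\tilde U_j(p_j-r_j)=1-\int g_jr_j$. The inequality $\log y\le gy-1-\log g$, valid for $y,g>0$, yields
$$T_j\le\int g_j\Big(\frac{\mu_j}{p_j}-1\Big)r_j-\int\mu_j\log g_j.\tag{11}$$
Since $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$,
$$-\mathbb E\int\mu_j\log g_j=-\int p_j\log g_j\le4\lambda^2\|\tilde U_j\|_\infty^2.$$
By (8), these terms contribute at most $Ch^{2\beta}$ to the expectation of (10).

The first terms in (11) contribute $E_R\Xi$, where
$$\Xi(\omega)=\frac1{\lambda m}\sum_j\Big[g_j\Big(\frac{\mu_j}{p_j}-1\Big)\Big](\omega_{t_j}).$$
For every realization of the data, the entropy inequality gives
$$E_R\Xi\le\tfrac14H(R|P)+\tfrac14\log E_Pe^{4\Xi}.\tag{12}$$

Fix a path $\omega$. Then $4\Xi(\omega)=\sum_{j,i}(Z_{ji}-\mathbb EZ_{ji})$, where the variables
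$$Z_{ji}=\frac{4\,g_j(\omega_{t_j})\,K_h(\omega_{t_j}-Y_{ji})}{\lambda n\,p_j(\omega_{t_j})}$$
are independent. Our choice of $h$ ensures $(n\lambda^2h^d)^{-1}\le h^{2\beta}\le1$. As $K_h\le Ch^{-d}$,
$$0\le Z_{ji}\le\frac C{\lambda nh^d}\le C,\qquad\mathbb EZ_{ji}\le\frac6{\lambda n}.$$
Consequently,
$$\log\mathbb Ee^{4\Xi(\omega)}\le\sum_{j,i}\mathbb E(e^{Z_{ji}}-1-Z_{ji})\le C\sum_{j,i}\mathbb EZ_{ji}^2\le\frac C{n\lambda^2h^d}\le Ch^{2\beta}.$$
This is uniform in $\omega$. Jensen's inequality and Fubini's theorem give
$$\mathbb E\log E_Pe^{4\Xi}\le\log E_P\mathbb Ee^{4\Xi}\le Ch^{2\beta}.$$
Combining this with (10)–(12),
$$\tfrac12\mathbb EH(R|P)\le Ch^{2\beta}+\lambda^{-1}\sum_e\mathbb ET'_e.$$
This proves (a).

For (b), split $p^e-r^e=(p^e-\mu^e)+(\mu^e-r^e)$. Pinsker's inequality and $x\sqrt{2y}\le y+x^2/2$ give
$$T'_e\le2H(\mu^e|p^e)+\lambda^2\|\varphi_e\|_\infty^2.$$
Moreover,
$$\mathbb EH(\mu^e|p^e)\le\int\frac{\operatorname{Var}\mu^e(x)}{p^e(x)}dx\le\frac{\|K_h\|_\infty}{NM}\le\frac C{nh^{d+2}}.$$
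As $\lambda=h^2$, we get $\lambda^{-1}\mathbb ET'_e\le C(nh^{d+4})^{-1}+Ch^2\le Ch^{2\beta}$. This proves (b), and the upper bound in Theorem 1 for $s\le2$. ∎

## 4. Lower bounds

All processes in this section start uniformly, and $\varepsilon>0$ is a small constant.

### 4.1 Three tools

**Separation.** Let $Q,Q'$ have drifts $b,b'$ bounded by $C$, and let $\bar Q$ have drift $(b+b')/2$. Girsanov's formula gives
$$\sqrt{dQ\,dQ'}=\exp\Big(-\tfrac18\int_0^1|b-b'|^2dt\Big)\,d\bar Q.$$
The exponent is bounded, and the marginal densities of $\bar Q$ are bounded below. Hence
$$d_H^2(Q,Q')\ge c\iint|b-b'|^2dx\,dt.\tag{13}$$

**Scaling.** Suppose $h\le1$ and $|\partial f|\le C\varepsilon h^{s-r}$ for every derivative of order $r\le s+2$. Bound each increment by the smaller of its supremum bound and its derivative bound. This gives $\|f\|_s\le C'\varepsilon\le L$.

**Testing.** We use two standard results [12, Theorems 2.2 and 2.5, Lemma 2.9]. In both, the loss is the square of a pseudometric, and the conclusion is that the minimax risk is at least $c\Delta$.

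- *Two points.* Two parameters have loss at least $\Delta$ between them, and their data laws have relative entropy at most $1$.
- *Hypercube.* Parameters are indexed by $\theta\in\{0,1\}^q$ with $q\ge8$. The loss between any two is at least $\Delta/q$ times their Hamming distance. Each data law has entropy at most $c_0q$ relative to that of $\theta=0$, where $c_0$ is a small absolute constant.

### 4.2 The sampling term in Theorem 1

Let $1/h=\lceil8n^{1/(2s+d+2)}\rceil$. Partition $[0,1]\times\mathbb T$ into $q=h^{-d-2}$ boxes of duration $h^2$ and side $h$. Fix a nonzero $\chi\in C_c^\infty((0,1)^{d+1})$, and let $\chi_\nu$ be its rescaling to box $\nu$. Define
$$\chi^\theta=\varepsilon h^{s+2}\sum_\nu\theta_\nu\chi_\nu,\qquad\Psi^\theta=(\partial_t-\tfrac12\Delta)\chi^\theta.$$
By scaling, the corresponding laws lie in $\mathcal P_s(L)$.

The function $(\partial_t-\frac12\Delta)\chi$ is compactly supported and is nonzero by uniqueness for the heat equation. So its spatial gradient is nonzero. By (13), the squared Hellinger distance between two of these laws is at least $c\varepsilon^2h^{2\beta}/q$ times their Hamming distance.

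Write the marginal density as $\rho=1+u+v$, with $u=-\Delta\chi^\theta$. Then $|u|\le C\varepsilon h^s$ and $(\partial_t-\frac12\Delta)u=-\Delta\Psi^\theta$. The Fokker–Planck equation becomes
$$(\partial_t-\tfrac12\Delta)v=-\operatorname{div}((u+v)\nabla\Psi^\theta),\qquad v_0=0.$$
Therefore
$$\frac d{dt}\|v\|_2^2=-\|\nabla v\|_2^2+2\int(u+v)\nabla\Psi^\theta\cdot\nabla v\le C(\|u\|_2^2+\|v\|_2^2).$$
Grönwall's inequality gives $\|\rho_t-1\|_2\le C\varepsilon h^s$ for all $t$. The data law thus has entropy at most $C\varepsilon^2nh^{2s}\le C\varepsilon^2q$ relative to that of $\theta=0$. The hypercube bound gives risk at least $cn^{-2\beta/(2s+d+2)}$.

### 4.3 The remaining lower bounds

Let $k\ge1$ be an integer and $\kappa=2\pi k$. Let $A(t)$ be smooth, with $A(0)=0$ and $|A|\le1/2$. Define
$$\Psi^A(t,x)=\Big(\frac{A'}{\kappa^2}+\frac A2\Big)\frac{\log(1+A\cos\kappa x_1)}A.$$
The last quotient extends smoothly across $A=0$. The density $\rho^A=1+A\cos\kappa x_1$ satisfies
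$$\rho^A\,\partial_{x_1}\Psi^A=-\Big(\frac{A'}\kappa+\frac{\kappa A}2\Big)\sin\kappa x_1.$$
It therefore solves the Fokker–Planck equation, and is the marginal density of the diffusion $P^A$ with potential $\Psi^A$.

In each case below the drift is bounded by $C$. Since $\int_0^1AA'\ge0$, (13) gives
$$d_H^2(P^A,W)\ge c\kappa^2\int_0^1A^2dt.\tag{14}$$

**Time resolution in Theorem 1.** Take $k=\lceil\sqrt m\rceil$ and $A=\varepsilon k^{-s}\sin\pi mt$. Scaling with $h=1/k$ shows that $P^A\in\mathcal P_s(L)$. Since $A(t_j)=0$, the data have the same law under $P^A$ and $W$. By (14), the risk is at least $cm^{-\beta}$. This completes the lower bound in Theorem 1.

**Theorem 3(b).** Take $k=\lceil\sqrt{\log n}/(2\pi\sigma)\rceil$ and $A=\varepsilon k^{-s}t$. Again $P^A\in\mathcal P_s(L)$. The noisy density is $1+Ae^{-\sigma^2\kappa^2/2}\cos\kappa x_1$. So the data law has entropy at most $ne^{-\sigma^2\kappa^2}\le1$ relative to that under $W$. By (14), the squared Hellinger risk is at least $c(\log n)^{-\beta}$. The entropy risk is at least as large.

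**Theorem 3(a).** Take $k=1$ and $|A'|\le\varepsilon$. Then $H(P^A|W)\le C\varepsilon^2\le L$, and $\mathcal L(P^A,P^{\tilde A})\asymp\int(A-\tilde A)^2dt$.

The choice $A=\varepsilon\sin(\pi mt)/(\pi m)$ gives the same data law as $A=0$. This yields the bound $cm^{-2}$.

Next take $q=\lceil8n^{1/3}\rceil$ and a nonzero $\chi\in C_c^\infty(0,1)$ with $|\chi'|\le1$. Set
$$A^\theta(t)=\frac\varepsilon q\sum_{\nu=0}^{q-1}\theta_\nu\chi(qt-\nu).$$
The data entropies are at most $C\varepsilon^2nq^{-2}\le C\varepsilon^2q$. The hypercube bound gives $cq^{-2}\asymp n^{-2/3}$. ∎

## 5. The upper bound in Theorem 1 for $s>2$

We estimate $\rho_t$ in the Sobolev space $H^1$ and $\partial_t\rho_t$ in $H^{-1}$, then solve the Fokker–Planck equation for the drift. Write $s/2=p+\alpha$, with $p\ge1$ an integer and $0<\alpha<1$.

If $m<p+2$, the claim is trivial because $d_H^2\le2$. Otherwise choose $h=2^{-J}\le1$ with
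$$h\asymp\max\{n^{-1/(2s+d+2)},m^{-1/2}\},\qquad mh^2\ge p+2.$$

**Regularity.** The density solves $\partial_t\rho=\frac12\Delta\rho-\nabla\Psi\cdot\nabla\rho-(\Delta\Psi)\rho$. The coefficients have bounded parabolic Hölder norm of order $s-2$, and $\|\rho_0\|_s\le C$. For non-integer $s>2$, the Schauder estimate [13, Theorem IV.5.1] then gives $\|\rho\|_s\le C$.

Thus $\partial_t^i\rho$ and $\partial_t^i\Psi$ are $\alpha$-Hölder in time, with values in $L^\infty$ for $i\le p$ and in $W^{1,\infty}$ for $i\le p-1$. The identity $f\nabla g=\nabla(fg)-g\nabla f$ shows that
$$\|f\nabla g\|_{H^{-1}}\le C\min\{\|f\|_\infty\|g\|_{W^{1,\infty}},\ \|f\|_{W^{1,\infty}}\|g\|_\infty\}.$$
In each Leibniz term of $\partial_t^p(\rho\nabla\Psi)$, some factor carries at most $p-1$ time derivatives. So $\rho\nabla\Psi$ is bounded in $C^{s/2}([0,1];H^{-1})$. Using $\partial_t\rho=\operatorname{div}(\frac12\nabla\rho-\rho\nabla\Psi)$, we get
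$$\|\rho\|_{C^{s/2}([0,1];L^2)}+\|\rho\|_{C^{1+s/2}([0,1];H^{-2})}\le C.\tag{15}$$

Let $\Pi$ be the orthogonal projection onto frequencies $|k|\le2^J$. The functions $\rho_t$, $\nabla\rho_t$ and $\rho_t\nabla\Psi_t$ are bounded in $C^\beta$. Jackson's inequality gives
$$\|(I-\Pi)\rho_t\|_{H^1}+\|(I-\Pi)\partial_t\rho_t\|_{H^{-1}}\le Ch^\beta.\tag{16}$$

**Weights in time.** Fix $t\in[0,1]$, $\delta\in[h^2,1]$ and $\nu\in\{0,1\}$. Put $M=\lfloor m\delta/(p+2)\rfloor\ge1$, and choose $(p+2)M$ consecutive observation times within $2\delta$ of $t$. Split them into $M$ arithmetic progressions, each with $p+2$ terms and step $M/m\asymp\delta$.

Average the $M$ Lagrange interpolation rules for the $\nu$-th derivative at $t$. The resulting weights $w_j=w_j^{\nu,\delta}(t)$ are exact on polynomials of degree $p+1$, and
$$\sum_j|w_j|\le C\delta^{-\nu},\qquad\sum_jw_j^2\le\frac C{m\delta^{2\nu+1}}.$$
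By Taylor's formula, the rule has error at most $C\delta^{b-\nu}\|g\|_{C^b}$ on a Banach-valued function $g$, for $\nu<b<p+2$. Each Fourier coefficient of $\sum_jw_j\hat\mu_j$ has variance at most $C/(n\delta^{2\nu+1})$.

**Estimating $\rho$ and $\partial_t\rho$.** Choose $\theta\in(0,2/s)$ with $d-2+3\theta>0$. This is possible when $d\ge2$ or $s<6$. For $0\le l\le J$, let $\Pi_l$ project onto $2^{l-1}<|k|\le2^l$, and let $\delta_l=h^2(2^lh)^{-\theta}\in[h^2,1]$. Define
$$r_t=\sum_jw_j^{0,h^2}(t)\,\Pi\hat\mu_j,\qquad q_t=\sum_{l=0}^J\sum_jw_j^{1,\delta_l}(t)\,\Pi_l\hat\mu_j.$$
We have $\|\Pi g\|_{H^1}\le Ch^{-1}\|g\|_2$ and $\|\Pi_lg\|_{H^{-1}}\le C2^l\|g\|_{H^{-2}}$. Also, $\partial_t\rho_t$ has mean zero. So (15) and (16) give, uniformly in $t$,
$$\mathbb E\|r_t-\rho_t\|_{H^1}^2\le Ch^{2\beta}+\frac C{nh^{d+4}}\le Ch^{2\beta},$$
and
$$\begin{aligned}\mathbb E\|q_t-\partial_t\rho_t\|_{H^{-1}}^2&\le Ch^{2\beta}+C\sum_l\Big(4^l\delta_l^s+\frac{2^{l(d-2)}}{n\delta_l^3}\Big)\\&=Ch^{2\beta}+C\sum_l\Big(h^{2\beta}(2^lh)^{2-\theta s}+\frac{(2^lh)^{d-2+3\theta}}{nh^{d+4}}\Big)\le Ch^{2\beta}.\end{aligned}$$

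**Recovering the law.** Clip $r_t$ to an interval $[c,C]$ that contains all values of all marginal densities in the class. Call the result $\bar r_t$. By Lax–Milgram, there is a unique mean-zero $\hat\Psi_t\in H^1$ with
$$\operatorname{div}(\bar r_t\nabla\hat\Psi_t)=\tfrac12\Delta r_t-q_t.$$
Subtracting the Fokker–Planck equation gives
$$\operatorname{div}(\bar r\,\nabla(\hat\Psi-\Psi))=\tfrac12\Delta(r-\rho)-(q-\partial_t\rho)-\operatorname{div}((\bar r-\rho)\nabla\Psi).$$
Testing against $\hat\Psi_t-\Psi_t$ yields $\mathbb E\|\nabla\hat\Psi_t-\nabla\Psi_t\|_2^2\le Ch^{2\beta}$.

Project $\nabla\hat\Psi$ pointwise onto the ball of radius $\sqrt d\,L$, which can only reduce the error. Let $\hat P$ be the diffusion with this drift and initial density $\bar r_0/\int\bar r_0$. Its initial law satisfies $H(P_0|\hat P_0)\le C\|r_0-\rho_0\|_2^2$. By (6) and $\rho\le C$, we conclude that $\mathbb EH(P|\hat P)\le Ch^{2\beta}$. This completes Theorem 1. ∎

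## 6. The upper bounds in Theorem 3

The proof in [3] uses that smoothed marginals are $1/2$-Hölder in time. Finite entropy gives more: they have a square-integrable time derivative. This permits the classical smoothing-spline argument (see [14]).

In both parts, $H(P|W)\le C$ and $n^{-2/3}\le\lambda\le1$.

### 6.1 The density flow

Suppose $H(R|W)<\infty$. By Föllmer's theorem (see [15]), under $R$ we have $dX=v_t\,dt+dB_t$, with $\frac12E_R\int_0^1|v_t|^2dt\le H(R|W)$. Put $u^R_t=K_\sigma*R_t$. Itô's formula gives, for almost every $t$,
$$\partial_tu_t^R(x)=E_R\big[\tfrac12\Delta K_\sigma(x-X_t)-\nabla K_\sigma(x-X_t)\cdot v_t\big].$$
Since $K_\sigma$ is smooth and positive,
$$u^R\ge c,\qquad\|u_t^R\|_{C^{d+1}}\le C,\qquad\int_0^1\|\partial_tu_t^R\|_{C^{d+1}}^2dt\le C(1+H(R|W)).$$
Set $f=\log(u^{\tilde R}/u^P)$ and $\Gamma=1+H(\tilde R|W)$. Then
$$\sup_t\|f_t\|_{H^{d+1}}^2+\int_0^1\|\partial_tf_t\|_{H^{d+1}}^2dt\le C\Gamma.\tag{17}$$
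Also $d_H^2(u_t^{\tilde R},u_t^P)\asymp\|f_t\|_2^2$.

Let $\|f\|_m^2=m^{-1}\sum_j\|f_{t_j}\|_2^2$. An orthonormal basis for this norm is $e_l(j)e^{2\pi ik\cdot x}$, for $k\in\mathbb Z^d$ and $0\le l<m$. Here $e_0=1$ and $e_l(j)=\sqrt2\cos(\pi l(j+\frac12)/m)$ for $l\ge1$. If $g(t_j)=\sum_lg_le_l(j)$, then
$$4\sum_ll^2|g_l|^2\le\sum_l4m^2\sin^2\Big(\frac{\pi l}{2m}\Big)|g_l|^2=m\sum_{j=0}^{m-2}|g(t_{j+1})-g(t_j)|^2\le\int_0^1|g'|^2dt.$$
So by (17), the coefficients $f_{kl}$ of $f$ satisfy
$$\sum_{k,l}a_{kl}^2|f_{kl}|^2\le C\Gamma,\qquad a_{kl}=(1+|k|)^{d+1}(1+l).$$

Define the empirical process
$$\mathcal Z(g)=\frac1n\sum_{j,i}\Big(g(t_j,Y_{ji})-\int g(t_j,\cdot)\,u_{t_j}^P\Big).$$
Its values $z_{kl}$ on the basis satisfy $\mathbb E|z_{kl}|^2\le1/n$. Put
$$G^2=\sum_{k,l}\frac{|z_{kl}|^2}{1+\lambda a_{kl}^2},\qquad\Theta^2=\|f\|_m^2+\lambda\Gamma.$$
Cauchy–Schwarz gives $|\mathcal Z(f)|\le CG\Theta$. Comparing the sum over $l$ with an integral,
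$$\mathbb EG^2\le\frac C{n\sqrt\lambda}\sum_k(1+|k|)^{-d-1}\le\frac C{n\sqrt\lambda}\le C\lambda.$$

Comparing $\tilde R$ with $P$ in (3) gives
$$\lambda\big[H(\tilde R|W)-H(P|W)\big]\le\mathcal Z(f)-\frac1m\sum_jH(u_{t_j}^P|u_{t_j}^{\tilde R})\le CG\Theta-c\|f\|_m^2.\tag{18}$$
Hence $\Theta^2\le C\lambda+CG\Theta$, and so $\Theta^2\le C(\lambda+G^2)$. It follows that $\mathbb E\Theta^2\le C\lambda$, and in particular $\mathbb E\Gamma\le C$. Finally,
$$\mathbb E\int_0^1\|f_t\|_2^2dt\le2\,\mathbb E\|f\|_m^2+\frac2{m^2}\mathbb E\int_0^1\|\partial_tf_t\|_2^2dt\le C(\lambda+m^{-2}).\tag{19}$$
Taking $\lambda=n^{-2/3}$ proves (a).

### 6.2 The path law

Take $\lambda=n^{-1/2}$. By (18) and Cauchy–Schwarz,
$$\mathbb E\big[H(\tilde R|W)-H(P|W)\big]\le C(n\lambda^{3/2})^{-1/2}=Cn^{-1/8}.$$
We also have $\sup_t\|f_t\|_2^2\le\int_0^1(\|f_t\|_2^2+2\|f_t\|_2\|\partial_tf_t\|_2)\,dt$. With (17) and (19), this gives
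$$\mathbb E\sup_t\|f_t\|_2\le C(\lambda+m^{-2})^{1/4}\le Cn^{-\zeta},\qquad\zeta=\min\{1/8,\gamma/2\}.$$

For $h\le1$, let $\Phi$ be $J_h\Psi$, extended constantly in time and mollified in time at scale $h^{2s}$. The field $\nabla\Psi$ is $C^\beta$ in space and $\min\{1,\beta/2\}$-Hölder in time. So $|\nabla\Phi-\nabla\Psi|\le Ch^\beta$. Define
$$S=(J_h\log\rho_0)(X_0)+\int_0^1\nabla\Phi\cdot dX-\frac12\int_0^1|\nabla\Phi|^2dt.$$
Then $\ell-S$ is $Ch^\beta$-sub-Gaussian.

By Itô's formula, $S=\varphi_0(X_0)+\varphi_1(X_1)+\int_0^1V(t,X_t)\,dt$. Here $\varphi_0$, $\varphi_1$ and $V(t,\cdot)$ are trigonometric polynomials with frequencies $|k|\le2/h$, bounded by $Ch^{-C}$. Each such polynomial equals $K_\sigma*g$ for some $g$ with $\|g\|_2\le Ce^{C/h^2}$. Since $|u^{\tilde R}-u^P|\le C|f|$,
$$|E_PS-E_{\tilde R}S|\le Ce^{C/h^2}\sup_t\|f_t\|_2.$$
Now (5) and (7) give
$$\tfrac34\mathbb EH(\tilde R|P)\le C\big(n^{-1/8}+e^{C/h^2}n^{-\zeta}+h^{2\beta}\big).$$
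Choose $h^{-2}=\max\{1,c\log n\}$ with $c$ small. The right side is then at most $C(\log n)^{-\beta}$, which proves (b). ∎

## 7. Scope

The results are for the flat torus, known diffusivity, equally spaced times and no branching. The constants are not tracked, and the tuning in Theorems 1 and 2 uses $s$. The upper bound of Theorem 1 is not proved for integers $s\ge3$, or for $d=1$ with $s\ge6$. I do not know whether the exponent in Theorem 2(a) is sharp for unmodified gWOT when $s>3/2$.

## References

1. H. Lavenant, S. Zhang, Y.-H. Kim, G. Schiebinger. Toward a mathematical theory of trajectory inference. *Ann. Appl. Probab.* 34 (2024), 428–500.
2. L. Chizat, S. Zhang, M. Heitz, G. Schiebinger. Trajectory inference via mean-field Langevin in path space. *NeurIPS*, 2022.
3. R. Yao, A. Nitanda, X. Chen, Y. Yang. Learning density evolution from snapshot data. arXiv:2502.17738.
4. R. Yao, Y.-H. Kim, G. Schiebinger. Convergence rate of the solution of multi-marginal Schrödinger bridge problem with marginal constraints from SDEs. arXiv:2507.09151.
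5. R. Yao, Y.-H. Kim, G. Schiebinger. Quantitative stability of many-marginal Schrödinger bridge. arXiv:2604.15191.
6. V. Wei, F. Lu. Learning interacting particle systems from unlabeled data. arXiv:2604.02581.
7. Y. Nakano. An inverse-stochastic-control Galerkin estimator for drift potentials. arXiv:2610.04268.
8. N. D. Nguyen, V. Malysheva. Beyond gradient flow: identifiability and recovery from distribution snapshots. arXiv:2609.35060.
9. D. G. Aronson. Non-negative solutions of linear parabolic equations. *Ann. Scuola Norm. Sup. Pisa* 22 (1968), 607–694.
10. M. Burger, S. Osher. Convergence rates of convex variational regularization. *Inverse Problems* 20 (2004), 1411–1421.
11. O. Catoni. *PAC-Bayesian Supervised Classification.* IMS, 2007.
12. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
13. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva. *Linear and Quasi-linear Equations of Parabolic Type.* AMS, 1968.
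14. S. van de Geer. *Empirical Processes in M-Estimation.* Cambridge University Press, 2000.
15. C. Léonard. Girsanov theory under a finite entropy condition. *Séminaire de Probabilités XLIV* (2012), 429–465.
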